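\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Inn{{\rm Inn}}
\def\Hom{{\rm Hom}}
\def\Syl{{\rm Syl}}
\def\Aa{{\mathcal A}}
\def\Bb{{\mathcal B}}
\def\Ff{{\mathcal F}}
\def\Gg{{\mathcal G}}
\def\Oo{{\mathcal O}}
\def\Ww{{\mathcal W}}
\def\FF{{\mathbb F}}
\def\gen#1{\langle #1\rangle}
\def\step#1{\smallskip{\it #1}}

\begin{document}

\title[Fusion systems without natural factors]{A characteristic subgroup for fusion systems without natural factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Onofrei and Stancu, extending a theorem of Stellmacher, showed that a nontrivial $2$-group $S$ has a nontrivial characteristic subgroup which is normal in every $\Sigma_4$-free fusion system on $S$. We reach the same conclusion for all fusion systems in which no essential subgroup has a natural $SL_2(2^n)$-module as a chief factor. None of these modules can be allowed. The characteristic subgroup may be taken self-centralizing. We also prove a weak closure theorem valid for all primes.
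\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a finite group with $C_G(O_p(G))\le O_p(G)$ and let $S\in\Syl_p(G)$. For odd $p$, Glauberman's $ZJ$-theorem \cite{gl68} provides a nontrivial characteristic subgroup of $S$ which is normal in $G$, unless $G$ involves $Qd(p)=\FF_p^2\rtimes SL_2(p)$. Kessar and Linckelmann \cite{kl} carried this over to fusion systems. For $p=2$, where $Qd(2)=\Sigma_4$, a suitable subgroup was found by Stellmacher \cite{st96}, and the version for fusion systems is the main result of \cite{os}:

\smallskip
\noindent{\it Theorem (Onofrei--Stancu): Every nontrivial finite $2$-group $S$ has a nontrivial characteristic subgroup which is normal in all $\Sigma_4$-free fusion systems on $S$.}
\smallskip

Since then, Glauberman and Solomon \cite{gs} have found a simpler subgroup for odd $p$ (see also \cite{fl}), and Flavell and Stellmacher \cite{fs} have given, for all $p$, one described by the internal structure of $S$. The $\Sigma_4$-free systems were analyzed by Aschbacher \cite{as}, and $p$-stability for fusion systems was studied in \cite{hsz}.

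Hypotheses of this kind restrict all the local subgroups. By Alperin's theorem, however, a fusion system is generated by the automorphisms of $S$ and of its essential subgroups. In this paper we impose a condition only on the chief factors of the essential subgroups, and for $p=2$ we determine exactly which factors must be excluded.

Let a group $H$ act on a $p$-group $V$. A {\it natural factor} of $H$ on $V$ is an $O^{p'}(H)$-invariant section of $V$ on which $O^{p'}(H)$ induces $SL_2(q)$ acting on its natural module $\FF_q^2$, for some power $q$ of $p$. We call a fusion system $\Ff$ {\it admissible} if $\Aut_\Ff(E)$ has no natural factor on $E$, for every $\Ff$-essential subgroup $E$. Our main result is the following.

\begin{thm}\label{main}
Let $S$ be a finite $2$-group. There is an elementary abelian characteristic subgroup $W(S)$ of $S$, containing $\Omega(Z(S))$, such that $\Ff=N_\Ff(W(S))$ for every admissible fusion system $\Ff$ on $S$.
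\end{thm}

A group in which $\Sigma_3$ is involved in the automizer of a $2$-subgroup involves $\Sigma_4$ \cite[II, Lemma 2.3]{gl77}. Hence $\Sigma_4$-free systems are admissible. The converse is false. For $n\ge2$, let $X$ be $SU_3(2^n)$ with any faithful $\FF_2X$-module $V$, or $SL_2(2^n)$ with a faithful module $V$ having no natural composition factor. Then the fusion system of $V\rtimes X$ is admissible and not $\Sigma_4$-free.

The list of excluded factors is optimal. For each $q=2^n$, the fusion system of $L_3(q)$ has no nontrivial normal subgroup, and both its essential subgroups are natural $SL_2(q)$-modules.

Theorem \ref{main} leads to a stronger form of itself.

\begin{thm}\label{centric}
Let $S$ be a finite $2$-group. There is a characteristic subgroup $R$ of $S$ with $C_S(R)\le R$ which is normal in every admissible fusion system on $S$. In particular, a fusion system on $S$ which is not constrained has an essential subgroup with a natural factor.
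\end{thm}

The first half of our argument works for all primes. Let $W^+(S)$ be the product of the normal elementary abelian subgroups of $S$ on which $S$ has no offenders (see Section 2). It is elementary abelian and contains $\Omega(Z(S))$.

\begin{thm}\label{allp}
Let $\Ff$ be a fusion system on a finite $p$-group $S$.
\begin{itemize}
\item[(a)] If $\Ff$ is admissible, then $W^+(S)$ is weakly closed in $\Ff$.
\item[(b)] Let $p$ be odd. Suppose that, for every essential subgroup $E$, no element of $N_S(E)$ acts nontrivially and quadratically on an $O^{p'}(\Aut_\Ff(E))$-chief factor of $E$. Then $\Ff=N_\Ff(W^+(S))$.
\end{itemize}
\end{thm}

The hypothesis of (b) holds in $Qd(p)$-free systems, by \cite[Theorem B]{fl}. The analogue of Theorem \ref{main} for $p=3$ is false. Indeed, the $3$-fusion system of the McLaughlin group has no nontrivial normal subgroup, and its groups $O^{3'}(\Out_\Ff(E))$ are $A_6$ and $SL_2(5)$; see \cite{bfm}. We do not decide whether the analogue holds for $p\ge5$.

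The construction of $W(S)$ is that of \cite{st96,os}, applied to a larger class of systems; unlike that of \cite{fs}, it is not internal to $S$. The use of offenders to locate $SL_2(q)$ follows ideas of Bundy, Hebbinghaus and Stellmacher \cite{bhs} and of Henke \cite{he1,he2}. Our flag subgroups are of the kind met by Goldschmidt \cite{go} and Timmesfeld \cite{ti} in their work on weakly closed abelian subgroups, and are close to the nearly quadratic groups of Meierfrankenfeld and Stellmacher \cite{ms1,ms2}. We use the Odd Order Theorem and Goldschmidt's theorem on strongly closed abelian subgroups, but not the classification of the finite simple groups.

Section 2 collects background material. Section 3 shows that admissible actions do not create offenders. The subgroup $W(S)$ is constructed and shown to be weakly closed in Section 4. Section 5 studies the obstruction to its strong closure. The theorems are proved in Section 6, and the Appendix contains the facts that we need about particular groups.

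%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on Fusion Systems and Modules}
%%%%%%%%%%%%%%%%%%%%%%%%

All groups and modules are finite. Modules are over $\FF_p$ and are written additively, a star denotes the dual module, and maps are written on the right. All fusion systems are saturated. From \cite[Part I]{ako} we use the extension axiom, Alperin's theorem and the following two facts. If $P'$ is a fully normalized conjugate of $P$, then some morphism $N_S(P)\to N_S(P')$ maps $P$ to $P'$. A subgroup having a central series of strongly closed subgroups is normal in the fusion system.

We write $J(P)$ for the subgroup generated by the {\it elementary} abelian subgroups of $P$ of largest order. We use the Frattini argument, Thompson's $P\times Q$-lemma and two more elementary facts.
\begin{itemize}
\item[(G1)] If every point of an $X$-set is the only fixed point of some $p$-subgroup of $X$, then $X$ is transitive.
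\item[(G2)] Let $\Aa$ be a set of subgroups of a $p$-group, closed under conjugation. If $T<\gen\Aa$ is generated by members of $\Aa$, then some member of $\Aa$ normalizes $T$ and is not contained in $T$.
\end{itemize}

A group $A$ is an {\it offender} on a module $V$ if $A/C_A(V)$ is a nontrivial elementary abelian $p$-group and $|V/C_V(A)|\le|A/C_A(V)|$. It is a {\it best offender} if moreover $|B||C_V(B)|\le|A||C_V(A)|$ for all $B\le A$. It is {\it quadratic} if $[V,A,A]=0$. We recall the following from \cite[Section 9.2]{ks}.
\begin{itemize}
\item[(O1)] Every offender contains a quadratic best offender.
\item[(O2)] A best offender on $V$ is a best offender on each submodule that it does not centralize. Hence a sum of submodules without offenders has no offenders.
\item[(O3)] Let $V$ be a normal elementary abelian subgroup of a $p$-group $T$ with $[V,J(T)]\ne1$. Then some elementary abelian subgroup of $T$ of largest order is a quadratic best offender on $V$.
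\end{itemize}

\begin{dfn}
A $p$-subgroup $D$ of a group $X$ is {\it essential in} $X$ if $N_X(D)/D$ has a strongly $p$-embedded subgroup. An action of $X$ on a $p$-group $V$ is {\it admissible} if $N_X(D)$ has no natural factor on $V$ whenever $D$ is essential in $X$.
\end{dfn}

An essential subgroup contains $O_p(X)$, and may be trivial.

\begin{lem}\label{inherit}
Let $X$ act admissibly on $V$. If $N$ is an $X$-invariant section of $V$, then $X/C_X(N)$ acts admissibly on $N$. If $Q$ is weakly closed in a Sylow $p$-subgroup of $X$, then $N_X(Q)$ acts admissibly on $V$.
\end{lem}

\begin{proof}
Let $\bar D$ be essential in a quotient $\bar X$, and let $D$ be a Sylow $p$-subgroup of its preimage. Then $N_X(D)/D$ maps onto $N_{\bar X}(\bar D)/\bar D$ with kernel a $p'$-group, so $D$ is essential in $X$. This gives the first claim. If $D$ is essential in $N_X(Q)$, then $Q\le D$ and so $N_X(D)\le N_X(Q)$. This gives the second.
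\end{proof}

\begin{lem}\label{lift}
Let $\Ff$ be a fusion system on $S$, let $Q$ be fully normalized, and put $X=\Aut_\Ff(Q)$.
\begin{itemize}
\item[(a)] Let $D$ be essential in $X$, chosen in its conjugacy class so that $\Aut_S(Q)$ contains a Sylow $p$-subgroup of $N_X(D)$. Let $E$ be the preimage of $D$ in $N_S(Q)$. If $\Aut_\Ff(E)$ normalizes $Q$, then $E$ is $\Ff$-essential and $\Aut_\Ff(E)$ restricts onto $N_X(D)$.
\item[(b)] If $\Ff$ is admissible and $Q$ is weakly closed, then $X$ acts admissibly on $Q$, and the fusion system of every quotient of $X$ is admissible.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $QC_S(Q)\le E$, and restriction is onto by the extension axiom. Let $E\psi$ be a fully normalized conjugate of $E$. Since $N_S(E\psi)$ normalizes $Q\psi$, we may assume that $Q\psi=Q$. Then $|N_S(E\psi)|\le|C_S(Q)||N_X(D)|_p=|N_S(E)|$. So $E$ is fully normalized, and hence centric. The surjection $\Out_\Ff(E)\to N_X(D)/D$ is injective on the Sylow subgroup $N_S(E)/E$. Its kernel is therefore a $p'$-group, and $E$ is essential.

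(b) Here (a) applies to every essential subgroup $D$ of $X$, so $N_X(D)$ has no natural factor on $Q$ or on $D\cong E/C_S(Q)$. Essential subgroups of a quotient lift to $X$ as in Lemma \ref{inherit}.
\end{proof}

The next lemma is our source of essential subgroups.

\begin{lem}\label{line}
Let $Y$ act transitively on a set $\ell$, each Sylow $p$-subgroup having exactly one fixed point. Let $D$ be maximal among the $p$-subgroups fixing at least two points, and put $H=O^{p'}(N_Y(D))$.
\begin{itemize}
\item[(a)] $D$ is essential in $Y$.
\item[(b)] Suppose that $\ell$ is the projective line over $\FF_q$, with $q$ a power of $p$, and that $K\trianglelefteq Y$ induces $L_2(q)$ on $\ell$. Then $D$ acts on $\ell$ as a group of field automorphisms, with fixed field $\FF_{q_0}$, say. Let $Y$ act on a $p$-group $V$, and let $K$ induce $SL_2(q)$ on an elementary abelian section $N$ of $V$, with $C_K(N)$ trivial on $\ell$. If $SL_2(q_0)$ has a natural composition factor on $N$, then $N_Y(D)$ has a natural factor on $V$.
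\end{itemize}
\end{lem}

\begin{proof}
(a) The stabilizer in $N_Y(D)/D$ of a fixed point of $D$ has order divisible by $p$, and no nontrivial $p$-subgroup of $N_Y(D)/D$ fixes two such points. By (G1) these points are permuted transitively, and their stabilizers are strongly $p$-embedded.

(b) The first claim holds, in suitable coordinates, because $Y$ induces a subgroup of $P\Gamma L_2(q)$. By $2$-transitivity $|Y|_p=q|D|=|KD|_p$. So $KD/K\in\Syl_p(Y/K)$, and $H=(H\cap K)D$. By the Frattini argument $H\cap K$ induces $L_2(q_0)$ on $\ell$, hence $SL_2(q_0)$ on $N$. Since $D$ centralizes the $H$-composition factors of $V$, these are also its $(H\cap K)$-composition factors.
\end{proof}

For $p=2$, an {\it $L_2$-subgroup} of $X$ is a perfect subnormal subgroup $K$ such that $\bar K=K/O_{2,2'}(K)\cong L_2(2^n)$ with $n\ge2$. The {\it orthogonal module} for $L_2(q^2)\cong\Omega_4^-(q)$ is $\FF_q^4$; its properties are listed in Remark \ref{l2}.

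\begin{lem}\label{comp}
Let $p=2$, let $X$ act admissibly on $V$, and let $K$ be an $L_2$-subgroup of $X$.
\begin{itemize}
\item[(a)] No $K$-composition factor of $V$ is a natural $\bar K$-module. If one is orthogonal, then the $2$-elements of $N_X(K)$ induce inner automorphisms on $\bar K$.
\item[(b)] Let $Q$ be a normal $2$-subgroup of $X$, and let $B\le KQ$ be a $2$-group inducing a Sylow $2$-subgroup of $\bar K$. Let $N$ be a $KQ$-composition factor of $V$ with $C_N(b)=C_N(B)$ for all $b\in B\setminus Q$. Then $K$ centralizes $N$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Apply Lemma \ref{line} to $Y=N_X(K)$ acting on $\Syl_2(\bar K)$. The conjugates of $K$ map to distinct components of $X/O_{2,2'}(X)$. So $K$ is the only one of them of which $D$ contains no Sylow $2$-subgroup, and $N_X(D)\le Y$. A natural module restricts to a sum of natural modules for $SL_2(q_0)$. If $D$ induces a nontrivial field automorphism, then the orthogonal module restricts to a form of the tensor square of the natural module, which has a natural composition factor.

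(b) Suppose not, and pass to the group induced on $N$. Then $B$ is elementary abelian of order $2^n\ge4$. Put $O=O_{2'}(K)$. For a hyperplane $B_0$ of $B$, the group $[C_O(B_0),B]$ centralizes $C_N(B_0)=C_N(B)$, so it is trivial by the $P\times Q$-lemma. Thus $[O,B]=1$, whence $O\le Z(K)$ and $K\cong L_2(2^n)$. As $B$ is quadratic, $N$ is natural by Remark \ref{l2}, contrary to (a).
\end{proof}

We close this section with a counting lemma. It turns a strict inequality into a gap as large as a simple module.

\begin{lem}\label{count}
Let $\Lambda$ be an $\FF_p$-algebra, $Y$ a right and $Q$ a left $\Lambda$-module, and let $Y\times Q\to Z$ be a $\Lambda$-balanced biadditive map to an abelian group. Suppose that $|Q'|<|Y:Q'^\perp|$ for each nonzero additive subgroup $Q'$ of $Q$. Then every composition factor of $Q^*$ occurs in $Y$, and every composition factor of $Y$ occurs more often in $Y$ than in $Q^*$.
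\end{lem}

\begin{proof}
We may assume that $\Lambda$ is finite. Let $e$ be a primitive idempotent. As $Y(1-e)\le(eQ)^\perp$, either $eQ=0$ or $|eQ|<|Ye|$. Up to a common factor, $\dim Ye$ and $\dim eQ$ are the multiplicities in $Y$ and in $Q^*$ of the simple module belonging to $e$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further results on offenders}
%%%%%%%%%%%%%%%%%%%%%%%%

In this section $p$ is any prime, $X$ acts on a module $V$, $P\in\Syl_p(X)$, and $W$ is a $P$-submodule on which $P$ has no offenders. We assume that $V$ is generated by the set $\Oo=W^X$, whose members we call {\it points}.

\begin{prop}\label{key}
Suppose that $|\Oo|>1$, and that $W$ is the only point fixed by all the quadratic best offenders on $V$ contained in $P$. Then $N_X(D)$ has a natural factor on $V$ for some $D$ which is maximal among the $p$-subgroups fixing at least two points. This $D$ is essential in $X$.
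\end{prop}

\begin{proof}
The last claim is Lemma \ref{line}(a). We use induction on $|\Oo|$. By the Frattini argument we may assume that $X$ is faithful on $V$. Let $\Aa$ be the set of quadratic best offenders on $V$ in $X$. As $|\Oo|$ is prime to $p$, each member of $\Aa$ fixes a point. By (O2) it centralizes every point that it fixes.

\step{Step 1: We may assume that each member of $\Aa$ fixes only one point, called its base.}

Otherwise let $J_0\ne1$ be maximal among the $p$-subgroups which are generated by members of $\Aa$ and fix at least two points. Let $\Oo_0$ be its set of fixed points and put $X_0=N_X(J_0)$. Then $\Oo_0\ne\Oo$. Let $\omega\in\Oo_0$, and take a Sylow $p$-subgroup of $X_\omega$ containing $J_0$. By the hypothesis and (G2), it contains some $A\in\Aa$ with $A\le X_0$ and $A\not\le J_0$. By maximality, $\omega$ is the only fixed point of $A$ in $\Oo_0$. So $X_0$ is transitive on $\Oo_0$, and $A$ is a quadratic best offender on $\gen{\Oo_0}$.

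Induction now gives a subgroup $D\ge J_0$ for $X_0$ and $\Oo_0$. If a $p$-group $D'\ge D$ fixes two points, then the members of $\Aa$ in $D'$ generate $J_0$, so $N_X(D')\le X_0$. Hence $D$ serves for $X$ as well.

\smallskip
Call $(A,L)$ a {\it minimal pair} if $A\in\Aa$ and $L$ is minimal among the subgroups which contain $A$ and move its base.

\step{Step 2: Let $(A,L)$ be a minimal pair with base $W$. Let $B$ be the kernel of $A$ on $W^L$, and put $q=|A:B|$ and $\tilde V=V/C_V(L)$. Then:}
\begin{itemize}
\item[(i)] $|W^L|=q+1$, $|\tilde V|=|A|^2$, and $L$ induces $SL_2(q)$, acting naturally, on each composition factor of $\tilde V$;
\item[(ii)] $[\tilde V,B]=0$, and $C_{\tilde V}(a)=C_V(A)/C_V(L)$ for $a\in A\setminus B$;
\item[(iii)] $\gen{B^L}$ is elementary abelian of order $|B|^2$, and all its $L$-composition factors are natural.
\end{itemize}

Put $U=\gen{W^L}$, $Z=C_U(L)$, $C=C_U(A)$ and $\tilde U=U/Z$. Let $x\in L$ move $W$. Then $L=\gen{A,A^x}$. Since $[U,A]\le C$, the subspace $C+C^x$ is $L$-invariant, and it contains $W$. Hence $\tilde U=\tilde C\oplus\tilde C^x$.

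If $a\in A$ moves $W^x$, then likewise $\tilde C^x\cap\tilde C^{xa}=0$, so $C_{\tilde U}(a)=\tilde C$. If $a$ fixes $W^x$, then $[W^x,a]\le W^x\cap C\le Z$, so $C_{\tilde U}(a)\ne\tilde C$. Thus $N_A(W^x)$ does not depend on $x$. It therefore equals $B$, and $[U,B]\le Z$.

The group $Q$ induced on $U$ by $\gen{B^L}$ is an $L$-submodule of $\Hom(\tilde U,Z)$. It fixes each point of $W^L$, so by (O2) it has no offenders on $U$. If $\bar B$ is the image of $B$ in $Q$, then $\bar B\cap\bar B^x=1$. As $A$ is an offender on $U$, Lemma \ref{count} gives
$$|\bar B|^2\prod|N|\ \le\ |Q|\prod|N|\ \le\ |\tilde U|=|U/C|^2\ \le\ |A/C_A(U)|^2=q^2|\bar B|^2,$$
where $N$ runs over the isomorphism types of composition factors of $\tilde U$.

Let $N$ be a simple submodule of $\tilde U$. Then $N\not\le\tilde C$, and each $v\in N\setminus\tilde C$ has $q$ distinct commutators $[v,a]\in N\cap\tilde C$. So $|N|\ge q^2$. Hence equality holds throughout, and $N$ is the only type. The subspaces $N\cap\tilde C$ and $N\cap\tilde C^{xa}$, for $a\in A$, form a spread of $N$. So $|W^L|=q+1$, and $L$ induces $SL_2(q)$ on $N$ by Theorem \ref{spread}.

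The equality $|U/C|=|A/C_A(U)|$ shows that $C_A(U)$, if nontrivial, belongs to $\Aa$. By Step 1 it is trivial. Now $|A|=|U/C|\le|V/C_V(A)|\le|A|$, so $|\tilde V|\le|A|^2=|\tilde U|$. Thus $V=U+C_V(L)$ and $\tilde V\cong\tilde U$, and (i)--(iii) follow.

\step{Step 3: Let $A,A'\in\Aa$ have distinct bases $\omega,\omega'$. Let $(A,L)$ be a minimal pair with $L\le G=\gen{A,A'}$, and let $B$ be as in Step 2. Then:}
\begin{itemize}
\item[(i)] $|A|=|A'|$, $C_V(G)=C_V(L)$ and $C_V(A)\ne C_V(A')$;
\item[(ii)] $B=N_A(\omega')$, and $A'$ centralizes $[V,B]$;
\item[(iii)] for each $G$-section $Y$ of $V$ we have $C_Y(G)=C_Y(L)$, all $L$-composition factors of $Y/C_Y(L)$ are natural, and
$$|Y/C_Y(A)|=|Y/C_Y(A')|=|Y/C_Y(L)|^{1/2}.$$
\end{itemize}

We have $|A|^2=|V/C_V(L)|\le|V/C_V(G)|\le|A||A'|$. By symmetry equality holds, and (i) follows. Next $[V,B]\le C_V(L)\le C_V(A')$. So $B$ normalizes $C_V(A')$, and by (i) it fixes $\omega'$. Conversely, if $a\in A$ fixes $\omega'$, then $[\omega',a]\le C_V(G)$ while $\omega'\not\le C_V(A)$. So $a\in B$ by Step 2(ii).

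For (iii) write $Y=V_2/V_1$, and let $Y_0$ be the image of $C_{V_2}(G)$. Then $Y/Y_0$ is a section of $\tilde V$, so $Y_0=C_Y(L)=C_Y(G)$. The subspace $[Y,A]+Y_0$ of $C_Y(A)$ has index at most $|Y/Y_0|^{1/2}$ in $Y$. By symmetry the same holds for $A'$. As $C_Y(A)\cap C_Y(A')=Y_0$, we obtain (iii).

\step{Step 4: Construction of a set $\ell$ of points, a group $K$ and a module $N$.}

By Step 3 all members of $\Aa$ have the same order. Fix a minimal pair $(A,L)$ with base $W$ for which $q$ is least, and let $\ell$ be the set of fixed points of $B$. By Step 3(ii) and the choice of $q$,
\begin{equation}\label{stab}
N_A(\omega)=B\quad\text{for all }\omega\in\ell\setminus\{W\}.
\end{equation}
Hence the members of $\Aa$ with base in $\ell\setminus\{W\}$ centralize $[V,B]$. Conjugating in $L$, we see that those with base $W$ do so too. Conversely, if $A'\in\Aa$ centralizes $[V,B]$, then $B$ normalizes $C_V(A')$, so the base of $A'$ lies in $\ell$.

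Let $\Aa_\ell$ be the set of these members of $\Aa$, and put $K=\gen{\Aa_\ell}$ and $Z=C_V(K)$. Then $L\le K$, and $K$ acts on $\ell$, transitively by (G1). The group $Q=\gen{B^K}$ embeds in $\Hom(V/Z,Z)$. It fixes $\ell$ pointwise, so it has no offenders on $V$.

Let $d(Y)$ denote the number of nontrivial $L$-composition factors of $Y$. By Step 2, $d(V/Z)=\log_q|A|$ and $d(Q^*)\ge\log_q|B|$. So Lemma \ref{count} shows that $V$ has a $K$-composition factor $N$ with $d(N)=1$.

For $A'\in\Aa_\ell$ put $\pi(A')=[N^*,A']$. By Step 3(iii), $|\pi(A')|=|N/C_N(A')|=q$. Let $A',A''\in\Aa_\ell$ have distinct bases, and let $(A',L')$ be a minimal pair in $\gen{A',A''}$. Then $[N^*,L']=\pi(A')\oplus\pi(A'')$ has order $q^2$. By the choice of $q$, the pair $(A',L')$ also has parameter $q$, and $[N^*,L']$ is a natural module. In particular:
\begin{equation}\label{free}
\text{if $a\in A'$ moves the base of $A''$, then }C_{\pi(A'')}(a)=0.
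\end{equation}

\step{Step 5: We have $\ell=W^L$, and $N$ is a natural $SL_2(q)$-module for $K$.}

Let $k\in K$ and $a\in A^k\setminus B^k$. As $|[N^*,a]|\le q$, the element $a$ fixes a nonzero vector of $[N^*,L]$. This vector lies in $\pi(A^x)$ for some $x\in L$. By \eqref{stab} and \eqref{free}, $W^k=W^x$. Hence $\ell=W^L$.

Now let $A',A''\in\Aa_\ell$ both have base $W$, and let $(A'',L'')$ be a minimal pair in $K$. The abelian group $A'$ is transitive on the $q$ points of $\ell\setminus\{W\}$, so it is generated by elements $a$ moving all of them. Such an $a$ fixes at least $q$ vectors of $[N^*,L'']$, and by \eqref{free} these lie in $\pi(A'')$. Thus $A'$ centralizes $\pi(A'')$.

Let $\Pi$ be the sum of the spaces $\pi(A'')$ with base $W$, and let $x\in L$ move $W$. The members of $\Aa_\ell$ with base $W$ or $W^x$ generate $K$, so $\Pi\cap\Pi^x=0$. For $v\in\Pi$ write $v^x-v=u+u'$ with $u\in\pi(A)$ and $u'\in\pi(A^x)$. Then $v+u=v^x-u'\in\Pi\cap\Pi^x$. So $\Pi=\pi(A)$, and $N^*=[N^*,K]=[N^*,L]$. Thus $K$ preserves the spread of $N^*$ and is generated by shears. It therefore induces the same group as $L$, and acts on $\ell$ as it does on the spread.

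\step{Step 6: Conclusion.}

Let $D\ge B$ be maximal among the $p$-subgroups fixing at least two points. Its fixed points lie in $\ell$. Any two points of $\ell$ determine $\ell$, as their orbit under the group generated by the members of $\Aa$ with these two bases. So $N_X(D)$ lies in the stabilizer $Y$ of $\ell$. As $K\trianglelefteq Y$, Lemma \ref{line}(b) completes the proof.
\end{proof}

\begin{prop}\label{closure}
If $X$ acts admissibly on $V=\gen{W^X}$, then $X$ has no offenders on $V$.
\end{prop}

\begin{proof}
Take a counterexample with $|X|$ least, and let $J$ be generated by the quadratic best offenders on $V$ in $P$. Then $J$ is weakly closed in $P$. It centralizes $W$ but not $V$, so $N_X(J)<X$. By Lemma \ref{inherit} and minimality, $P$ has no offenders on $\gen{W^{N_X(J)}}$. Replace $W$ by this submodule. Now $N_X(J)$ normalizes $W$, so by weak closure $W$ is the only point fixed by $J$. Proposition \ref{key} gives a contradiction.
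\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{A characteristic subgroup of $S$}
%%%%%%%%%%%%%%%%%%%%%%%%

Let $W$ be a normal elementary abelian subgroup of a $p$-group $S$, on which $S$ has no offenders. By (O3), $W\le\Omega(Z(J(T)))$ whenever $W\le T\le S$. In particular $W^+(S)$ is elementary abelian, and by (O2) it is the largest such subgroup $W$.

\subsection{The group $W(S)$}
Let $\Gamma\le\Aut(J(S))$ be generated by the groups $\Aut_\Gg(J(S))$, where $\Gg$ runs over the admissible fusion systems on $S$. Define
$$W(S)=\gen{\Omega(Z(S))^\Gamma}\le\Omega(Z(J(S))).$$
Since $\Aut(S)$ permutes the admissible systems, $W(S)$ is characteristic in $S$. It is obtained from $\Omega(Z(S))$ by taking closures under the groups $\Aut_\Gg(J(S))$ finitely many times. By Lemma \ref{lift}(b) and Proposition \ref{closure}, $S$ has no offenders on $W(S)$. For the same reason $W^+(S)$ is $\Gamma$-invariant.

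\subsection{Weak closure}

\begin{prop}\label{weak}
Let $W$ be $W(S)$ or $W^+(S)$. Then $W$ is weakly closed in every admissible fusion system $\Ff$ on $S$.
\end{prop}

\begin{proof}
For $T\le S$ let $\nu(T)$ be the pair consisting of the rank of $T$ and $|J(T)|$, ordered lexicographically. If $T\le T'$, then $\nu(T)\le\nu(T')$, with equality only if $J(T)=J(T')$. Call $T$ {\it moving} if $W\le T$ and some morphism $T\to S$ does not map $W$ to itself.

Suppose that moving subgroups exist. By Alperin's theorem, there is one with $\nu(T)$ maximal for which $\Aut_\Ff(T)$ does not normalize $W$. Put $J=J(T)$ and $X=\Aut_\Ff(J)$. Then $W\le J$ and $X$ does not normalize $W$, so $J\ne J(S)$. Hence $\nu(N_S(J))>\nu(J)$, and $N_S(J)$ is not moving. We may therefore assume that $J$ is fully normalized. Put $V=\gen{W^X}\le\Omega(Z(J))$.

Let $J\le T'\le N_S(J)$, and suppose that $T'$ normalizes some $W^x\ne W$ with $x\in X$. By Sylow's theorem, $\Aut_{T'}(J)^{x^{-1}y}\le\Aut_S(J)$ for some $y\in N_X(W)$. Then $x^{-1}y$ extends to $T'$. So $T'$ is moving, and $J(T')=J$.

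It follows that an elementary abelian subgroup of $N_S(J)$ of largest order which is not in $J$ fixes only the point $W$ of $W^X$. Such subgroups exist, and by (O3) one of them is a quadratic best offender on $V$. Let $D$ be given by Proposition \ref{key}, and let $E$ be as in Lemma \ref{lift}(a). As $E$ fixes two points, $J(E)=J$. So $E$ is $\Ff$-essential and has a natural factor, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flag subgroups}\label{flags}
%%%%%%%%%%%%%%%%%%%%%%%%

In this section $p=2$, and {\it we assume that Theorem \ref{main} holds for groups of order less than $|S|$}. Put $W=W(S)$, $C=C_S(W)$ and $\bar S=S/C\le GL(W)$. For admissible $\Gg$ put $X_\Gg=\Aut_\Gg(W)$.

Let $Q$ be weakly closed in $\bar S$ with respect to $X_\Gg$. By Proposition \ref{weak}, its preimage $\hat Q$ in $S$ is weakly closed in $\Gg$, and $\Aut_\Gg(\hat Q)$ induces $N_{X_\Gg}(Q)$ on $W$. By Lemma \ref{lift}(b) this action is admissible. By the same lemma and our assumption, each quotient of $N_{X_\Gg}(Q)$ of even order has a nontrivial strongly closed abelian $2$-subgroup. So by Theorem \ref{gold} the nonabelian composition factors of $N_{X_\Gg}(Q)$ are Goldschmidt groups.

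\begin{dfn}
An elementary abelian subgroup $B$ of $\bar S$ is a {\it flag subgroup} if there are subspaces $U<W_1<W$ such that $B$ centralizes $W/W_1$, $W_1/U$ and $U$, and such that
$$\theta_w:B\to W_1/U,\qquad b\mapsto[w,b]+U,$$
is bijective for every $w\in W\setminus W_1$. We write $q=|W:W_1|$.
\end{dfn}

The map $\beta_w(b,b')=[w,b,b']$ from $B\times B$ to $U$ is biadditive, symmetric and alternating, and it depends additively on $w\in W/W_1$. For $w\notin W_1$ its values span $[W_1,B]$.

\begin{lem}\label{flag}
Let $B$ be a flag subgroup and let $w\in W\setminus W_1$.
\begin{itemize}
\item[(a)] If $f\in U^*$ does not vanish on $[W_1,B]$, then the radical of the form $f\circ\beta_w$ has index at least $q^2$ in $B$. Hence $[w,B_0,B_0]=[W_1,B]$ whenever $|B:B_0|<q$.
\item[(b)] $C_W(B)=U$, and $B$ is a best offender on $W_1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The radical is $\{b\mid f([W_1,b])=0\}$, which does not depend on $w$. Let its index be $2^{2k}$. The Pfaffian of the form induced on the quotient is a homogeneous polynomial of degree $k$ on $W/W_1$ with no nontrivial zero. So $2^k\ge q$ by the Chevalley--Warning theorem. A totally isotropic subspace has index at least $2^k$, which gives the second claim.

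(b) We use the measuring argument of Chermak and Delgado \cite{cd}. Take orthogonal spaces with respect to $\beta_w$, so that $C_{W_1}(Y)/U$ is the image of $Y^\perp$ under $\theta_w$. Put $\mu(Y)=|Y||Y^\perp|$. Since $\mu(Y\cap Y')\mu(YY')\ge\mu(Y)\mu(Y')$, there is a unique smallest $Y\le B$ with $\mu(Y)$ maximal. It suffices to show that $Y=1$.

For $v\in W\setminus W_1$, the automorphism $\lambda_v=\theta_v\theta_w^{-1}$ of $B$ is self-adjoint, because $\beta_v$ is symmetric. So it preserves $\mu$, $Y$ and $Y^\perp$. Thus the pairing $Y\times B/Y^\perp\to U$ is balanced over the free algebra $\Lambda$ on the $\lambda_v$. We have $Y^{\perp\perp}=Y$. If $Y^\perp<Y'\le B$, then $Y'^\perp<Y$, so $|Y'||Y'^\perp|\le\mu(Y'^\perp)<\mu(Y)$. This is the hypothesis of Lemma \ref{count}.

The maps $\lambda_v$, together with $0$, form an additive group of order $q$. So each $\Lambda$-composition factor of $Y$ has order at least $q$. If $Y\ne1$, we get $|Y|\ge q|B:Y^\perp|\ge|W/C_W(Y)|$. Then $Y$ is an offender on $W$, which is impossible.
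\end{proof}

Let $V'\le V$ be $B$-submodules of $W$ with $V\not\le W_1$. Put $N=V/V'$, and let $N_1$ be the image of $V\cap W_1$. We call $N$ {\it cubic} if $B$ is not quadratic on $N$, that is, if $[W_1,B]\not\le V'$. By Lemma \ref{flag}(b), $W$ itself is cubic.

\begin{lem}\label{sect}
If $N$ is not cubic, then $|N/C_N(B)|\le q$. If $N$ is cubic, then:
\begin{itemize}
\item[(a)] $C_N(B)\le N_1$ and $|N/C_N(B)|\le|B/C_B(N)|^{3/2}$, with equality only if $|N/N_1|=q$ and $|B/C_B(N)|=q^2$;
\item[(b)] if $N$ is a direct sum of two $B$-submodules, then $B$ centralizes one of them.
\end{itemize}
\end{lem}

\begin{proof}
If $N$ is not cubic, then $B$ centralizes $N_1$. Let $N$ be cubic. Then $V'\le W_1$, and $[w,B,B]=[N_1,B]\ne0$ for all $w\in N\setminus N_1$. By Lemma \ref{flag}(a), $C_B(N_1)$ has index at least $q^2$ in $B$. By the symmetry of $\beta_w$, this index equals $|N_1/C_N(B)|$. This proves (a). In (b), one summand is not in $N_1$, so it contains $[N_1,B]$. The other then lies in $N_1$ and is centralized by $B$.
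\end{proof}

\begin{lem}\label{irr}
Let $N$ be a cubic section for a flag subgroup, and let $B$ denote the image of that subgroup in $GL(N)$. Let $B\le X\le GL(N)$, where $X$ acts irreducibly and admissibly, and its nonabelian composition factors are Goldschmidt groups. Then $B$ is a Sylow $2$-subgroup of a component $K\cong L_2(q^2)$ of $X$, the module $[N,K]$ is orthogonal, and $|N/N_1|=q$.
\end{lem}

\begin{proof}
We first show that $B$ centralizes $O=O_{2'}(X)$. Otherwise there are a hyperplane $B_0$ of $B$ and $b\in B\setminus B_0$ inverting some $x\ne1$ in $C_O(B_0)$. By Lemma \ref{sect}(b), $B$ centralizes $C_N(x)$. Put $M=[N,x]$.

For $w\in N\setminus N_1$ we have $[N_1,B]=[w,B_0,B]\le[N,B_0]$, since $\beta_w$ is alternating. In particular $C_N(B_0)\le N_1$. As $\gen b$ acts freely on $C_M(B_0)$, it follows that $C_M(B)=[C_M(B_0),b]\le[N,B_0]$. Take $w\in M\setminus N_1$. Each element of $[N,b]\le M\cap N_1$ is congruent modulo $C_M(B)$ to some $[w,b']$ with $b'\in B$. Hence $[N,b]\le\gen{[w,b]}+[N,B_0]$.

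By the $P\times Q$-lemma, $C_O(B_0)$ is faithful on $N/[N,B_0]$. So $b$ induces a transvection on this module, and $[C_O(B_0),b]=\gen x$ has order $3$ by Lemma \ref{transv}. Choose a Sylow $2$-subgroup $D\gen b$ of $N_X(\gen x)$ containing $B$, where $D$ centralizes $x$. Then $[C_O(D),b]=\gen x$. Let $D\gen b\le T\in\Syl_2(N_X(D))$. The centralizer of $b$ in $T/D$ normalizes $\gen x$, so it has order $2$. Hence $T=D\gen b$, and $D$ is essential in $X$. But $b$ is a transvection on $N/[N,D]$. By Lemma \ref{transv}, $N_X(D)$ has a natural factor on $N$, a contradiction.

As $O_2(X)=1$, there is now a component $K$ not centralized by $B$. Put $K^\circ=\gen{K^B}$ and $I=[N,K^\circ]$. By Clifford's theorem $N=I\oplus C_N(K^\circ)$, and $B$ centralizes the second summand. The group $B_1=C_B(K^\circ)$ has index at least $q$ in $B$. For otherwise $[I,B_1,B_1]=[N_1,B]$ by Lemma \ref{flag}(a); this would be a nonzero $K^\circ$-submodule of $I$ centralized by $B$, and hence by $[K^\circ,B]=K^\circ$.

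Let $I'$ be the largest $K^\circ B$-submodule of $I\cap N_1$, and let $N^\circ$ be a simple submodule of $I/I'$. Then $C_B(N^\circ)=B_1$. Whether or not $N^\circ$ is cubic, Lemma \ref{sect} gives $|N^\circ/C_{N^\circ}(B)|\le|B/B_1|^{3/2}$. By Lemma \ref{comp}(a) and Proposition \ref{small}, $K^\circ=K\cong L_2(2^n)$, the module $N^\circ$ is orthogonal, and $B$ induces a Sylow $2$-subgroup of $K$. So $N^\circ$ is cubic and equality holds in Lemma \ref{sect}(a). Thus $2^n=q^2$ and $|N^\circ/N^\circ_1|=q$.

On any other $KB$-composition factor of $I$ the group $B$ is quadratic, so that factor would be natural. Hence $I=N^\circ$ and $B\le K$.
\end{proof}

\begin{prop}\label{one}
Let $\Bb$ be a nonempty set of flag subgroups which contains, for each admissible $\Gg$, all $X_\Gg$-conjugates of its members that lie in $\bar S$. Then there are $B\in\Bb$, an admissible $\Gg$, and a subgroup $Q\le\bar S$ weakly closed in $X_\Gg$, with the following property. The group $N_{X_\Gg}(Q)$ has a component $K\cong L_2(q^2)$ such that $B\in\Syl_2(K)$ and $W=I\oplus C_W(K)$ with $I$ orthogonal.
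\end{prop}

\begin{proof}
Put $J=\gen\Bb$, which is weakly closed in each $X_\Gg$. Let $W'$ be the largest $\bar S$-submodule of $C_W(J)$ without offenders. Then $\Omega(Z(S))\le W'<W$, so some $X_\Gg$ does not normalize $W'$. Choose a weakly closed $Q\le\bar S$ maximal such that $X=N_{X_\Gg}(Q)$ does not normalize $W'$, and put $M=N_X(W')$. By the Frattini argument,
\begin{equation}\label{frat}
X=MY\quad\text{whenever $Q\le Y\trianglelefteq X$ and $|Y/Q|$ is even.}
\end{equation}

By Proposition \ref{closure}, $\gen{W'^X}$ has no offenders. So some $B\in\Bb$ does not centralize it, and by Lemma \ref{flag}(b) it is not contained in the subspace $W_1$ belonging to $B$. Let $W''$ be the last term of the series $W'\ge[W',Q]\ge[W',Q,Q]\ge\cdots$ such that $V=\gen{W''^X}\not\le W_1$. Let $V'$ be the largest $X$-submodule of $V\cap W_1$. Then $[V,Q]\le V'$. The subspace $W''+V'$ is invariant under $M$ but not under $X$, and $\bar S\le M$. So \eqref{frat} gives:
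\begin{equation}\label{odd}
\text{if $Y\trianglelefteq X$ induces a $2$-group on $V/V'$, then $|YQ/Q|$ is odd.}
\end{equation}
Put $B_0=B\cap Q$.

\step{Step 1: The section $V/V'$ is cubic.}

Suppose not, and let $\hat N$ be the direct sum of the $X$-composition factors of $V/V'$. Then $|\hat N/C_{\hat N}(B)|\le q$. Each summand is generated by the conjugates of its $\bar S$-fixed points. So $\hat N$ has no offenders, by Proposition \ref{closure} and (O2). With \eqref{odd}, this gives $|B:B_0|<q$.

Choose $g\in X$ and $w\in W''^g\setminus W_1$. By Lemma \ref{flag}(a),
$$[V',B]\le[W_1,B]=[w,B_0,B_0]\le W''^g,$$
so $L=\gen{B,J^g}$ centralizes $[V',B]$. Thus $\gen{B^L}$ centralizes $V'/C_{V'}(L)$, and it induces an abelian group on $V'$. By Sylow's theorem, $\gen{B^x,J^g}$ is a $2$-group for some $x\in\gen{B^L}$. Then $B^x\le J^g$, by the hypothesis on $\Bb$. So $B^x$ centralizes $[w,B_0]\le W''^g\cap V'$. But $B^x$ and $B$ induce the same group on $V'$, and $[w,B_0,B]\ne0$. This is a contradiction.

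\step{Step 2: The subgroup $K$.}

Let $N=V''/V'$ be a simple submodule of $V/V'$. It is cubic, so Lemma \ref{irr} applies to $X/C_X(N)$. In particular $W=V''+U$, so $\gen{B^X}$ centralizes $W/V''$. Put $X_0=\gen{B^X}Q$. By \eqref{odd}, $C_{X_0}(N)/Q$ has odd order, and hence it centralizes $V/V'$.

Let $K$ be the last term of the derived series of the preimage in $X_0$ of the component given by Lemma \ref{irr}. Then $K$ is an $L_2$-subgroup of $X$ with $\bar K\cong L_2(q^2)$. Moreover $B\le KQ$, $|B:B_0|=q^2$, and $X_0=\gen{K^X}Q$ normalizes $K$. By \eqref{frat}, all conjugates of $K$ are $M$-conjugate. Hence $[W'',K]\not\le V'$, since otherwise $W''+V'$ would be $X$-invariant.

\step{Step 3: $B_0=1$, and $K$ centralizes $V'$.}

Let $L$ be minimal among the subgroups of $KQ$ which contain $B$ and induce all of $\bar K$. The image of $\gen{W''^L}$ in $V/V'$ is a $K$-submodule not centralized by $K$, so it contains $[N,K]$. Hence there are $g\in L$ and $w\in W''^g\setminus W_1$. As $B^g$ centralizes $w$, Lemma \ref{sect}(a) shows that $B$ and $B^g$ induce distinct Sylow subgroups of $\bar K$. By minimality, $L=\gen{b,B^g}$ for every $b\in B\setminus B_0$.

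We have $[w,B_0]\le W''^g\cap V'$ and $|W_1:V'+U|\ge|N_1/C_N(B)|=|B:B_0|$. So $V'\le[w,B_0]+U$, and $V'=C_{V'}(B)+C_{V'}(B^g)$. Thus $\tilde V=V'/C_{V'}(L)$ equals $\tilde C\oplus\tilde C^g$, where $\tilde C$ is the image of $C_{V'}(B)$.

Let $b\in B\setminus B_0$. A vector of $\tilde C^g$ fixed by $b$ is fixed by $L$, so it lies in $\tilde C$ too and is zero. Hence $C_{\tilde V}(b)=\tilde C$, and the dihedral group $\gen{b,b^g}$ fixes no nonzero vector of $\tilde V$. The same then holds for its largest normal subgroup of odd order, which $b$ inverts. So $\gen b$ acts freely on every $L$-section of $\tilde V$.

An $L$-section $Y$ of $V'$ has a trivial submodule $Y_0$ such that $Y/Y_0$ is a section of $\tilde V$. As $B$ is quadratic on $V'$, we get $C_Y(b)\le[Y,b]+Y_0\le C_Y(B)$. By Lemma \ref{comp}(b), the perfect group $K$ centralizes $V'$. So $L$ induces a $2$-group on $V'$, whence $\tilde V=0$ and $V'\le U$. Therefore $B_0=1$.

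\step{Step 4: Conclusion.}

Now $K$ has only one nontrivial composition factor on $W$. So $K/R\cong L_2(q^2)$, where $R=O_2(K)$. Put $I=[W,K]$ and $Z=C_I(K)$, so that $I/Z$ is orthogonal. Since $[W',K]\ne0$, the module $Y=\gen{W'^K}$ equals $W'+I$. By (O2), $R$ has no offenders on $Y$.

The $K$-submodule $[Y/Z,R]$ of $I/Z$ lies in the image of $W'$, which $B$ centralizes. So it is zero. As $H^1(K/R,I/Z)=0$, we get $Y=I+C_Y(K)$. Thus $R/C_R(Y)$ is a submodule of $\Hom(I/Z,Z)$. If it were nontrivial, its order would be at least $q^4=|Y/C_Y(K)|$, and $R$ would be an offender on $Y$. Hence $R$ centralizes $I$, and $Z=0$ by Remark \ref{l2}.

Finally, $R$ is a submodule of $\Hom(W/I,I)$. A simple submodule of this module consists of the maps $v\mapsto\lambda(v)u$ with $u\in I$, for a fixed additive map $\lambda:W/I\to\FF_q$. It is therefore an offender on $W$. So $R=1$, and $W=I\oplus C_W(K)$.
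\end{proof}

Given $q$, call $t\in GL(W)$ {\it small} if $|W/C_W(t)|\le q^3$. Let $\bar S_q$ be generated by the small elements of $\bar S$, and let $S_q$ be its preimage in $S$.

\begin{prop}\label{every}
Let $B$ be a flag subgroup. There is a group $X$ with $\Aut_{S_q}(C)\le X\le\Aut(C)$ such that:
\begin{itemize}
\item[(a)] $X$ acts admissibly on $C$, and $\Inn(C)\in\Syl_2(C_X(W))$;
\item[(b)] $X/C_X(W)$ has a component $K\cong L_2(q^2)$ such that $B\in\Syl_2(K)$ and $W=I\oplus C_W(K)$ with $I$ orthogonal;
\item[(c)] $\bar S_q$ normalizes $K$, and $\bar S_q=B\times C_{\bar S_q}(I)$.
\end{itemize}
Moreover $C_{\bar S}(U)=B$, and $B$ is the only flag subgroup with the given subspace $W_1$.
\end{prop}

\begin{proof}
Call $B$ {\it standard} if such an $X$ exists. The subgroup $B$ of Proposition \ref{one} is standard. Indeed, take for $X$ the group induced on $C$ by $\Aut_\Gg(\hat Q)$; then (a) and (b) hold. If $t\in\bar S$ does not normalize $K$, then $K^t$ acts on $I$ by scalars, hence trivially. So $I\cap I^t=0$, and $t$ is not small. Now (c) follows from Lemma \ref{comp}(a).

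Let $B$ be standard, and let $B'\le\bar S$ be an $X_\Gg$-conjugate of $B$. We show that $B'$ is standard. Let $T$ be generated by the small elements of $N_{\bar S}(B')$. By Sylow's theorem in the normalizer of $B'$, there is $y\in X_\Gg$ with $B^y=B'$ and $T\le\bar S_q^{\,y}$.

Suppose that $T<\bar S_q$. By (G2), some small $t\in\bar S\setminus T$ normalizes $T$. Then $B'\ne B'^t\le\bar S_q^{\,y}$. By (c) and Lemma \ref{sect}(b), $B'^t$ centralizes $I^y$ and $[W,B'^t]\le C_W(K)^y$. A vector of $I^y$ fixed by $t$ is therefore fixed by $B'$. So it lies in $[W,B']$, hence in $[W,B'^t]\cap I^y=0$. As $|I|=q^4$, this contradicts the smallness of $t$. Thus $\bar S_q^{\,y}=\bar S_q$, and $y$ extends to an automorphism of $S_q$. Conjugating $X$ by it shows that $B'$ is standard.

Now apply Proposition \ref{one} to the smallest set $\Bb$ containing a given flag subgroup. Any two of its members are joined by a sequence of conjugations as above, so all of them are standard.

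Since $|W/U|=q^3$ and $C_W(K)\le U$, (c) gives $C_{\bar S}(U)=B$. A flag subgroup with the same $W_1$ lies in $\bar S_q$ and does not centralize $I$. By Lemma \ref{sect}(b) it centralizes $C_W(K)$, so it equals $B$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the Theorems}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{main}}
We use induction on $|S|$ and keep the notation of Section \ref{flags}, but write $W$ multiplicatively. Suppose that $W$ is not normal in the admissible system $\Ff$. Then $W$ is weakly closed but not strongly closed.

Let $\Ww$ be the set of subgroups of $S$ which are $\Ff$-conjugate into $W$. A subgroup of $W$ is mapped to any given fully normalized conjugate by a morphism defined on $W$, and that morphism normalizes $W$. This gives the first two of the following facts; the third follows from the first.
\begin{itemize}
\item[(W1)] For $P\in\Ww$, some morphism $N_S(P)\to S$ maps $P$ into $W$.
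\item[(W2)] Subgroups of $W$ which are $\Ff$-conjugate are $X_\Ff$-conjugate.
\item[(W3)] If $W$ normalizes $P\in\Ww$, then $P\le W$.
\end{itemize}

Let $m$ be the largest order of a member of $\Ww$ not contained in $W$, and put $q=|W|/m\ge2$. Choose $E\le S$ of largest order such that some morphism $E\to S$ maps a subgroup $W_1\le W\cap E$ of order $m$ to a subgroup not in $W$. Then $W_1=W\cap E$. By Alperin's theorem, we may assume that $E$ is essential and that the morphism lies in $H=\Aut_\Ff(E)$. Fix $B\in W_1^H\setminus\{W_1\}$ and put $U=B\cap W$. By (W1) and the choice of $E$, we have $N_S(B)=E$. We shall show that $H$ has a natural factor on $E$.

\step{Step 1: The image $\bar B\cong B/U$ of $B$ in $\bar S$ is a flag subgroup for $U<W_1<W$.}

As $W_1$ and $B$ are normal in $E$, we have $[W_1,B]\le U$. Let $b\in B\setminus U$, put $P=U\gen b$, and let $\psi$ be given by (W1) for $P$. If $N_W(P)\psi\le W$, then $PN_W(P)\in\Ww$, contrary to the choice of $m$. So $N_W(P)\psi\not\le W$, whence $|N_W(P)|\le m$ and $N_W(P)=W_1$. Thus $C_{W/U}(b)=W_1/U$. As $b^2=1$, it follows that $[W,b]\le W_1$. Each map $\theta_w$ is injective, hence bijective.

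\smallskip
Let $X$, $K$ and $I$ be given by Proposition \ref{every} for $\bar B$. That proposition, applied to the conjugates of $\bar B$ in $\bar S$, also shows that $\bar B\in\Syl_2(C_{X_\Ff}(U))$. With (W2) we obtain:
\begin{itemize}
\item[(W4)] If $U'\le W$ is $\Ff$-conjugate to $U$, then some element of $X_\Ff$ maps $U'$ to $U$ and conjugates $C_{\bar S}(U')$ into $\bar B$.
\end{itemize}

\step{Step 2: The following hold.}
\begin{itemize}
\item[(i)] If $t\in C_S(B)$ and $\gen t\in\Ww$, then $t\in B$.
\item[(ii)] $N_C(B)=W_1C_C(B)$.
\item[(iii)] If $B_1,B_2\in\Ww$ have order $m$, $B_1\not\le W$ and $U<B_1\cap B_2$, then $B_1=B_2$.
\end{itemize}

Let $\psi$ be given by (W1) for $B$. In (i), $t\psi$ centralizes $B\psi$, which has index $q$ in $W$ and contains $U\psi$. The centralizer in $W$ of a nontrivial element of $\bar B$ has index $q^2$. So $t\psi\in C$ by (W4), and $t\psi\in W$ by (W3). Hence $B\gen t\in\Ww$, and $t\in B$. Also by (W4), $|N_C(B):C_C(B)|\le q^2=|W_1:C_{W_1}(B)|$. This gives (ii).

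For (iii), let $\psi$ be given by (W1) for $B_1\cap B_2$, and let $A=B_i\psi$. Then $A$ centralizes a subgroup of $W$ properly containing $U\psi$. By (W4) and Remark \ref{l2}, $|\bar A|\le q$. So $A\cap W=A\cap C$ has index at most $q^2$ in $W$. Therefore $A\cap W=C_W(a)\ge[W,a]$ for all $a\in A\setminus W$. Thus $W$ normalizes $A$, and $A\le W$. So $\gen{B_1,B_2}\in\Ww$, and (iii) follows.

\smallskip
Let $\hat K$ be the $L_2$-subgroup of $X$ mapping onto $K$, and put $G=\hat K\Inn(C)$. Then $\Aut_B(C)\le G$. Let $Y$ be the largest $G$-invariant subgroup of $WC_C(B)$. It contains $W$.

\step{Step 3: If $t\in BY\setminus Y$ and $\gen t\in\Ww$, then $t\in B^w$ for some $w\in W$.}

We have $Y=IC_Y(B)$, so $B$ centralizes $\Phi(Y)$. As $I\cap\Phi(Y)$ is $K$-invariant, it is trivial. Write $t=bvc$ with $b\in B\setminus U$, $v\in I$ and $c\in C_Y(B)$. Then $1=t^2=[b,v]c^2$, so $v\in C_I(b)=[I,b]$. Thus $bv=b^w$ for some $w\in I$. Now $t=b^wc$ centralizes $B^w$, and Step 2(i) applies.

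\step{Step 4: $Y=C$.}

Otherwise let $N=Y_2/Y$ be a $G$-chief factor of $C$. Let $b\in B\setminus U$ and $y\in Y_2$ with $[b,y]\in Y$. By Step 3, $b^y\in B^w$ for some $w\in W$. By Step 2(iii), $B^y=B^w$. So $y\in WC_C(B)$ by Step 2(ii). Hence $C_N(b)=(Y_2\cap WC_C(B))/Y=C_N(B)$. By Lemma \ref{comp}(b), $G$ centralizes $N$. Then $Y_2\le WC_C(B)$, contrary to the choice of $Y$.

\step{Step 5: Conclusion.}

Put $R=W_1B$ and $\ell=\{W_1\}\cup B^W$. Let $B'\in W_1^H\setminus\{W_1\}$. By Step 1 and Proposition \ref{every}, $\bar B'=\bar B$. So $B'\cap W=U$ and $B'\le BC$. By Steps 3, 4 and 2(iii), $B'\in\ell$. Hence $R=\gen{W_1^H}$ and $U=Z(R)$ are $H$-invariant. By the same steps, $\ell$ is the set of all members of $\Ww$ of order $m$ between $U$ and $R$. So $H$ permutes $\ell$.

Since $\bar B$ acts $\FF_q$-linearly on $I$, the maps $\theta_w$ are the nonzero $\FF_q$-multiples of one of them. We may thus identify $R/U$ with $\FF_q^2\otimes_{\FF_q}(W_1/U)$, so that $\ell$ corresponds to the projective line on the first factor. For $A\in\ell$, let $Z_A$ be the group of automorphisms of $R/U$ which preserve $\ell$ and centralize $A/U$ and $R/A$. The groups $Z_A$ are the Sylow $2$-subgroups of $L=SL_2(q)$, acting on the first factor. So $H$ normalizes $L$.

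The group $E$ normalizes $Z_{W_1}$ and $Z_B$. It therefore acts on $L$ by field automorphisms, and $C_L(E)\cong SL_2(q_0)$ for a subfield $\FF_{q_0}$. The group $W/W_1$ acts on $R/U$ as $Z_{W_1}$. So $N_W(E)$ induces $C_{Z_{W_1}}(E)$, which is a Sylow $2$-subgroup of $C_L(E)$ and is transitive on the $E$-invariant members of $B^W$. As $N_S(B)=E$, we get $N_S(E)=N_W(E)E$. Hence $O^{2'}(H)$ induces on $R/U$ the product of $C_L(E)$ and the image of $E$. Its composition factors on $R/U$ are natural $SL_2(q_0)$-modules. This contradicts the admissibility of $\Ff$. \qed

\subsection*{Proof of Theorem \ref{centric}}
Let $R$ be the largest subgroup of $S$ which is normal in all admissible systems on $S$. It is characteristic in $S$. Let $\Ff$ be admissible, and let $E/R$ be essential in $\Ff/R$. Then $E$ is fully normalized and centric. The surjection $\Out_\Ff(E)\to\Out_{\Ff/R}(E/R)$ is injective on $N_S(E)/E$, so $E$ is $\Ff$-essential. Hence $\Ff/R$ is admissible.

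By Theorem \ref{main}, the preimage $Y$ of $W(S/R)$ is strongly closed in $\Ff$. So is $C_S(R)$. Thus $1\le Z(R)\le C_Y(R)$ is a central series of strongly closed subgroups, and $C_Y(R)$ is normal in $\Ff$. As $Y$ does not depend on $\Ff$, we get $C_Y(R)\le R$. Since $Y/R$ contains $\Omega(Z(S/R))$, this forces $C_S(R)\le R$. \qed

\subsection*{Proof of Theorem \ref{allp}}
Part (a) is contained in Proposition \ref{weak}. In (b) the system $\Ff$ is admissible, so $W=W^+(S)$ is weakly closed. Let $E$ be essential. Then $N_W(E)$ acts quadratically on $E$, so it centralizes all $O^{p'}(\Aut_\Ff(E))$-chief factors of $E$. As $E$ is centric and radical, $N_W(E)\le E$. Hence $W\le E$. By Alperin's theorem $W$ is strongly closed, and so it is normal in $\Ff$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%

A {\it spread} of an $\FF_p$-space $N$ of order $q^2$ is a set of $q+1$ pairwise complementary subspaces. A {\it shear} with axis $P$ is an automorphism of $N$ which preserves the spread and centralizes the member $P$ and $N/P$. The following is the Skornyakov--San Soucie theorem combined with the Artin--Zorn theorem; see \cite[Chapter VI]{hp}.

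\begin{thm}\label{spread}
Suppose that, for two different axes, the group of shears has order $q$. Then these two groups generate $SL_2(q)$, this group contains all shears, $N$ is its natural module, and the spread is its projective line.
\end{thm}

\begin{lem}\label{transv}
Let $G$ be generated by transvections of an $\FF_2$-space $N$, with $|G|_2=2<|G|$. Then $G\cong SL_2(2)$, and $[N,G]$ is its natural module.
\end{lem}

\begin{proof}
If a transvection fixes the center of another, the two generate a $2$-group. So two distinct transvections in $G$ generate a group $G_0\cong SL_2(2)$ with $|[N,G_0]|=4$. Any transvection in $G$ fixes a nonzero vector of $[N,G_0]$, so it is one of the three in $G_0$.
\end{proof}

The {\it Goldschmidt groups} are the simple groups $L_2(2^n)$, $Sz(2^n)$, $U_3(2^n)$, $L_2(r)$ with $r\equiv\pm3\pmod 8$, ${}^2G_2(r)$ and $J_1$. We state the main theorem of \cite{go} together with the later identification of the groups of Ree type by Thompson and Bombieri.

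\begin{thm}[Goldschmidt]\label{gold}
Let $A$ be an abelian subgroup which is strongly closed in a Sylow $2$-subgroup of a finite group $G$. Then the nonabelian composition factors of $\gen{A^G}$ are Goldschmidt groups.
\end{thm}

For the automorphisms, subgroups and representations of these groups we refer to \cite{gls}.

\begin{rem}\label{l2}
Let $K=L_2(2^n)$ with $n\ge2$. By Steinberg's theorem, a nontrivial simple $\FF_2K$-module $N$ is a tensor product of $k$ distinct Galois twists of the natural module, written over its field of definition $\FF_{2^{n/s}}$, where $s$ divides $k$. Its dimension over $\FF_2$ is $2^kn/s$. This equals $2n$ for the natural module and for the orthogonal module ($k=s=2$). It equals $8n/3$ for $k=s=3$, and is at least $4n$ otherwise. Each involution $b$ of $K$ has $C_N(b)=[N,b]$. Two nontrivial elements $\lambda,\mu$ of a root group generate a quadratic group only if all $k$ twists agree on $\lambda/\mu$. In particular, a Sylow $2$-subgroup is quadratic only on the natural module.

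Let $I$ be the orthogonal module for $K=L_2(q^2)$, and let $B\in\Syl_2(K)$. Then $C_I(B)\le[I,B]$, and these spaces have orders $q$ and $q^3$. Also $|C_B(v)|\le q$ for $v\in I\setminus C_I(B)$. The module $I$ is self-dual, its endomorphism ring is $\FF_q$, and $H^1(K,I)=0$ by \cite{al}.
\end{rem}

\begin{prop}\label{small}
Let $G=\gen{K^B}B$ act faithfully and irreducibly on an $\FF_2$-space $N$. Here $B\ne1$ is an elementary abelian $2$-group, and $K$ is a component of $G$ with $K/Z(K)$ a Goldschmidt group. If $K\cong L_2(2^n)$, assume that no $K$-composition factor of $N$ is natural, and that none is orthogonal unless $N_B(K)$ induces inner automorphisms on $K$. If $|N/C_N(B)|\le|B|^{3/2}$, then $G=K\cong L_2(2^n)$, $N$ is orthogonal and $B\in\Syl_2(K)$.
\end{prop}

\begin{proof}
Write $|B|=2^e$ and $c=\dim N/C_N(B)$, so that $c\le3e/2$. The {\it rank} of $b\in B$ is $\dim[N,b]$, which is at most $c$. If $b$ inverts an element $x$ of odd order, then its rank is at least $\frac12\dim[N,x]$. Since $O_2(G)=1$, the order of $Z(K)$ is odd and $N_B(K)$ is faithful on $K$.

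Let $m$ be the $2$-rank of $\Aut(K)$, and let $d$ be the least dimension of a nontrivial $\FF_2K$-module. We have the following table, where $r>5$.
$$\begin{array}{c|ccccc}
K/Z(K)&L_2(2^n)&Sz(2^n)&U_3(2^n)&L_2(r)&J_1,\ {}^2G_2(r)\\ \hline
m&n&n&n+1&2&3\\
d\ge&2n&4n&6n&10&13
\end{array}$$
For $L_2(r)$ and ${}^2G_2(r)$ with $r\ge27$ we have used the bound $(r-1)/2$ for $L_2(r)$ from \cite{ls}. The other bounds follow from Remark \ref{l2}, or from the order of $2$ modulo a prime divisor of $|K|$. In all cases $d\ge2m\ge4$.

Suppose first that $|B:N_B(K)|=2^k>1$. Take a chain $1=B_0<B_1<\dots<B_k$, where $B_k$ is a complement to $N_B(K)$, and let $B_1=\gen b$. Over $\overline{\FF}_2$, a nontrivial composition factor of $N$ for $KK^b\gen b$ is either induced from a module $V_1\otimes V_2$, or of the form $V_1\otimes V_1$ with $b$ exchanging the factors. The rank of $b$ on it is $\dim V_1\dim V_2$ or $\binom{\dim V_1}2$, respectively. Nontrivial $V_i$ have dimension at least $3$. So this rank is at least the sum of the dimensions of the distinct nontrivial $K$-constituents of the factor. Hence $b$ has rank at least $d$ on $N$.

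For $1\le i<k$, an element of $B_{i+1}\setminus B_i$ inverts an element of prime order at least $5$ centralizing $B_i$. By the $P\times Q$-lemma, $\dim C_N(B_i)/C_N(B_{i+1})\ge2$. By the same lemma, the diagonal copy of $K$ centralizing $B_k$ acts nontrivially on $C_N(B_k)$. Hence so does $N_B(K)$, unless it is trivial. Thus either $e=k$ and $c\ge2m+2k-2$, or $e\le k+m$ and $c\ge2m+2k-1$. Both contradict $c\le3e/2$.

So $B$ normalizes $K$, and $e\le m$. We go through the list.

{\it The group $Sz(2^n)$.} An involution inverts an element whose order is a primitive prime divisor of $2^{4n}-1$. So $c\ge2n$, a contradiction.

{\it The group $U_3(2^n)$.} An outer involution inverts an element whose order is a primitive prime divisor of $2^{6n}-1$. Its rank is thus at least $3n>3m/2$. So $B\le K$, and $B$ lies in a subgroup $SL_2(2^n)$. Then $e\le n\le c$, so $e\ge2n/3$. By Dickson's theorem two conjugates of $B$ generate $SL_2(2^n)$, which lies in a unique maximal subgroup of $K$. So three conjugates generate $K$, and $6n\le3c\le9n/2$, a contradiction.

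{\it The groups $L_2(r)$ with $r>5$, ${}^2G_2(r)$ and $J_1$.} For an involution in $\Aut(L_2(r))$, three conjugates generate a group containing $L_2(r)$ \cite[Lemma 3.1]{gus}; note that $r$ is not a square. This gives $c\ge4$ for $L_2(r)$. The other two groups have a single class of involutions in their automorphism groups. The subgroup $L_2(r)$ of ${}^2G_2(r)$ gives $c\ge5$, and an involution of $J_1$ inverts an element of order $19$, giving $c\ge9$. In each case $c>3m/2$.

{\it The group $L_2(2^n)$.} Suppose that $B\not\le K$. Then $n$ is even, $e\le n/2+1$, and by hypothesis $n\ge4$ and $\dim N\ge8n/3$. If $B\cap K\ne1$, then $c\ge4n/3>3e/2$. Otherwise $e=1$, and $B$ inverts an element of order $2^{n/2}+1\ge5$, so $c\ge2$. Both are impossible. Hence $G=K$ and $\dim N\le2c\le3n$. So $k=s\in\{2,3\}$ in the notation of Remark \ref{l2}. As $e\ge2c/3\ge2n/3>n/s$, the group $B$ is not quadratic. Thus $C_N(B)$ is a proper $\FF_{2^{n/s}}$-subspace of $C_N(b)$ for $1\ne b\in B$, and $c\ge\frac12\dim N+n/s$. This bound is $5n/3$ for $s=3$ and $3n/2$ for $s=2$. Therefore $s=2$ and $e=n$.
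\end{proof}

\end{document}
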